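\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Eventual regularity and large-time behavior for spherically symmetric flow of a viscous heat-conducting gas in the whole space with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider spherically symmetric flows of a heat-conducting gas with constant viscosity in all of $\R^n$, $n=2,3$. For arbitrarily large data we construct a global weak solution which is regular after a finite time: the density is bounded up to the origin, the temperature is bounded from above and below, and the flow tends to equilibrium. We also estimate the Hausdorff dimension of the set of times at which the density is unbounded. The pressure may be that of an ideal gas on any prescribed bounded range of densities. It must grow like $\rho^\gamma$, $\gamma>1$, at high density, and the conductivity must grow at least like $\theta^4$.
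\end{abstract}

\section{Introduction}

The density $\rho$, velocity $\bu$ and temperature $\theta$ of a viscous heat-conducting gas filling $\R^n$, $n\in\{2,3\}$, obey
\be\label{ns}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p=\mu\Delta\bu+(\mu+\lambda)\nabla\dv\bu,\\
c_v\big((\rho\theta)_t+\dv(\rho\theta\bu)\big)+\theta q(\rho)\dv\bu=\Delta K(\theta)+\Psi .
\end{cases}
\ee
Here $p=p_e(\rho)+\theta q(\rho)$ is the pressure, $K(\theta)=\int_1^\theta\kappa$ is a primitive of the conductivity, and $\Psi=\lambda(\dv\bu)^2+\frac\mu2|\nabla\bu+\nabla\bu^T|^2$. The constants satisfy $c_v>0$, $\mu>0$ and $2\mu+n\lambda\ge0$, so that $\Psi\geq0$.

We use constitutive laws of the type introduced by Feireisl \cite{Fe}. The functions $p_e,q\in C^1[0,\infty)\cap C^\infty(0,\infty)$ are nondecreasing and vanish at $0$. Their sum $P=p_e+q$ has $P'(1)>0$, and for some $\gamma>1$ and $A>0$,
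\be\label{hp}
p_e(\rho)=A\rho^\gamma,\qquad q(\rho)\le C\rho^{\gamma/3}\qquad\text{for all large }\rho .
\ee
The conductivity is smooth on $(0,\infty)$, and for some $\alpha\ge4$,
\be\label{hk}
C^{-1}(1+\theta^\alpha)\le\kappa(\theta)\le C(1+\theta^\alpha).
\ee
In particular, $p$ may equal $R\rho\theta$ on any prescribed bounded range of densities. We choose units such that $2\mu+\lambda=A=1$.

The initial data $(\rho_0,\bu_0,\theta_0)$ are smooth and spherically symmetric, with
\be\label{hd}
\rho_0,\ \rho_0^{-1},\ \theta_0,\ \theta_0^{-1}\in L^\infty(\R^n),\qquad \rho_0-1,\ \bu_0,\ \theta_0-1\in L^2(\R^n).
\ee
Write $y$ for the space variable, $r=|y|$ and $\bu=u(r,t)y/r$. With $d=\dv\bu=u_r+(n-1)u/r$ and $\dot f=f_t+uf_r$, the system becomes
\be\label{rad}
\dot\rho=-\rho d,\qquad \rho\dot u=(d-p)_r,\qquad c_v\rho\dot\theta+\theta qd=\Delta K(\theta)+\Psi .
\ee

Large symmetric solutions are well understood when a ball around the origin is removed. For the ideal gas, Jiang \cite{J1} proved global existence in the exterior of a ball. Nakamura--Nishibata \cite{NN} (for $n\ge3$) and Liang \cite{Li} (for $n\geq2$) obtained time-independent bounds and convergence to equilibrium. These bounds depend on the radius of the ball.

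When the origin belongs to the fluid, smooth solutions can implode there. This was shown in \cite{MRRS,BCG} for isentropic flow, which is contained in \eqref{ns} when $q\equiv0$, and recently in \cite{GH} for the heat-conducting ideal gas. One therefore works with weak solutions. They were constructed by Hoff \cite{H1} and Jiang--Zhang \cite{JZ} in the barotropic case, and by Hoff--Jenssen \cite{HJ} and Chen--Huang--Zhu \cite{CHZ} for the heat-conducting ideal gas. In \cite{HJ,CHZ} a vacuum ball may open at the center, pointwise bounds hold only away from the center and this ball, and the energy equation is verified only in the fluid region. Feireisl's solutions \cite{Fe} need no symmetry, but have no known pointwise bounds. Regularity up to the origin is known for certain density-dependent viscosities, see e.g. \cite{CZZ,LeL}, through an additional entropy which constant viscosities do not have.

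For incompressible flow, Leray \cite{Le} and Scheffer \cite{Sc} showed that weak solutions are regular after a finite time and have few singular times. To our knowledge it has remained open whether large heat-conducting flows through the origin behave in the same way, or even whether their density is ever bounded again after an implosion. We answer this question under \eqref{hp}--\eqref{hk}.

By a \emph{weak solution} we mean a spherically symmetric triple with $\rho^\gamma,\rho|\bu|^2\in L^\infty(0,\infty;L^1_{\rm loc})$ and $\bu,\theta\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$ which has two properties. First, the mass and momentum equations, with their initial data, hold in the sense of distributions in $\R^n\times[0,\infty)$. Second, there is a bounded upper semicontinuous function $\underline r(t)\geq0$ such that $\rho=0$ for $r<\underline r(t)$, while in the \emph{fluid region} $\{r>\underline r(t)\}$ one has $\rho>0$ and the temperature equation holds with its initial data.

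Our result is the following.

\begin{theorem}[Eventual regularity]\label{main}
Under the above assumptions there is a weak solution with these properties.

{\rm(i)} There is $T_*<\infty$ such that all three equations \eqref{ns} hold in the sense of distributions in $\R^n\times(T_*,\infty)$. For a.e. $t>T_*$ we have $0\le\rho\le C$ and $\frac12\le\theta\le\frac32$ in $\R^n$, and
\[
\|(\bu,\theta-1)(t)\|_{H^1}+\|\nabla\bu(t)\|_{L^6}+\int_t^{t+1}\big(\|\nabla\bu\|_{L^\infty}^4+\|\nabla^2K(\theta)\|_{L^2}^2\big)\le C .
\]

{\rm(ii)} As $t\to\infty$ outside a null set,
\[
\|(\bu,\theta-1)(t)\|_{L^\infty(\R^n)}+\|\rho(t)-1\|_{L^4(\R^n)}\to0 .
\]

{\rm(iii)} Let $\Sigma$ be the set of $t_0>0$ such that $\rho$ is unbounded on $\R^n\times(t_0-h,t_0+h)$ for every $h>0$. Then
\[
\mathcal H^s(\Sigma)\le C,\qquad s=\frac{n(\gamma+1)}{2\gamma}-1 .
\]
If $s<1$, that is, if $n=2$ or $\gamma>3$, then $\rho,\bu,\theta$ are all bounded in a neighborhood of almost every time.

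The constant $C$ depends only on $n$, the constitutive laws and the norms in \eqref{hd}.
\end{theorem}

\begin{remark}
The theorem does not cover constant conductivity, or the law $p=R\rho\theta$ at all densities. It concerns solutions obtained as limits of flows in annuli, and asserts no uniqueness. We do not exclude that a vacuum ball persists. In that case {\rm(i)} holds across it.
\end{remark}

Our starting point is the observation of Liang \cite{Li} and Li--Liang \cite{LL}: \emph{the entropy bounds the size of the set where the gas is hot, uniformly in time}, so that a Poincar\'e inequality holds for $(\theta-2)_+$ even in an unbounded domain. Testing with this truncation, we obtain estimates which do not depend on the size of a hole at the origin. They make the thermal pressure negligible at small scales.

We then use at all scales the local representation of the density, due to Kazhikhov--Shelukhin \cite{KS} and Jiang \cite{J2} and adapted to symmetric flow in \cite{Li}. The main new step is a counterpart of the above observation for the density: \emph{at small Reynolds number, the set where the gas is dense carries arbitrarily little mass after a short time} (Lemma \ref{decay}). An iteration in the manner of Caffarelli--Kohn--Nirenberg \cite{CKN} turns this into a bound up to the origin. The estimates on material derivatives follow Hoff \cite{H2}, and the definition of the temperature in vacuum follows \cite{Fe}.

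Throughout, $C$ is independent of time and of the approximation, and $C(\eta)$ may depend on $\eta$ as well. Section 2 contains the basic estimates. Sections 3 and 4 bound the density, first away from the origin and then up to it. Section 5 treats the temperature and the derivatives, and Section 6 proves the theorem.

\section{Preliminaries}

For small $a>0$ put $b=1/a$. We solve \eqref{rad} for $a<r<b$, with $u=\theta_r=0$ at $r=a,b$ and with data
\[
(1,0,1)+\chi_a\,(\rho_0-1,u_0,\theta_0-1).
\]
Here $\chi_a\in C_c^\infty(a,b)$ takes values in $[0,1]$ and equals $1$ on $[2a,b/2]$. A smooth solution with $\rho,\theta>0$ exists locally in time \cite{Ta,AKM}. It is global by Lemma \ref{lag}, whose proof uses only Lemmas \ref{basic} and \ref{rep} on the interval of existence. Sections 2--5 concern these solutions.

We write
\[
\int f=\int_a^bf\,r^{n-1}dr,\qquad\int_{B_\ell}f=\int_{\{a<r<\ell\}}f\,r^{n-1}dr .
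\]
The measure $|E|$ and the norms $\|\cdot\|_m$ refer to $r^{n-1}dr$. Other measures are displayed explicitly.

If $\mathbf w=w(r)y/r$ and $w(a)=0$, then $r^{n-1}w(r)=\int_{B_r}\dv\mathbf w$. The H\"older and Hardy inequalities give (cf. \cite{Hu})
\be\label{vec}
w(r)^2\le r^{2-n}\int_{B_r}(\dv\mathbf w)^2,\qquad\|\nabla\mathbf w\|_m\le C\|\dv\mathbf w\|_m\quad(2\le m\le\infty).
\ee
Extending a radial function $f$ by even reflection at $r=a$ and $r=b$, we have, uniformly in $a$,
\be\label{sob}
\|f\|_6\le C\|f\|_{H^1},\quad\|f\|_\infty^2\le C\|f\|_6\|f\|_{W^{1,6}},\quad|f(r)|\le C(1+r^{-1/2})\|f\|_{H^1}.
\ee
Finally, if $|E|\le N$ and $a$ is small, then
\be\label{poi}
\|f\|_{H^1}\le C(N)\big(\|f\|_{L^2(E^c)}+\|f_r\|_2\big).
\ee
To see this, cut $(a,b)$ into shells of measure between $2N+1$ and $4N+2$. Their widths are bounded and the weight $r^{n-1}$ is log-concave, so their Poincar\'e constants are bounded. At least half of each shell lies outside $E$, which controls the mean of $f$ on it.

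Put $\theta_+=(\theta-2)_+$ and
\begin{gather*}
G(\rho)=\rho\int_1^\rho\frac{P(z)-P(1)}{z^2}dz,\qquad U=\tfrac12\rho u^2+G(\rho)+c_v\rho(\theta-1-\ln\theta),\\
\D_0=\int\Big(\frac\Psi\theta+\frac{\kappa\theta_r^2}{\theta^2}\Big),\qquad\D=\D_0+\|d\|_2^2 .
\end{gather*}
Since $G''=P'/\rho$, we have $\min\{|\rho-1|,|\rho-1|^2\}\le CG$. By \eqref{hp}, also $\rho^\gamma\le C(1+G)$.

\begin{lemma}\label{basic}
For all $t\geq0$ and $1\le m\le\alpha/2$,
\be\label{hot}
\int U+|\{\rho<1/2\}|+|\{\theta>2\}|\le C,\qquad\|\theta_r\|_2^2+\|\theta_+^m\|_6^2\le C\D_0 .
\ee
Moreover, $\int_0^\infty\D\,dt\le C$.
\end{lemma}
\emph{Proof.} Multiply the second and third equations of \eqref{rad} by $u$ and $1-1/\theta$, and use $\frac d{dt}\int G=-\int P(\rho)d$. This gives $\frac d{dt}\int U+\D_0=0$.

The bound on $\int G$ controls $|\{\rho<1/2\}|$. The bound on $\int\rho(\theta-1-\ln\theta)$ controls $|\{\theta>2,\ \rho\ge1/2\}|$. Thus the hot set $\{\theta>2\}$ has bounded measure. Applying \eqref{poi} and \eqref{sob} to $\theta_+^m$, and using \eqref{hk}, we obtain \eqref{hot}.

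Next multiply the temperature equation by $\theta_+/\theta$. We have $\int\Psi=\|d\|_2^2$ and $1\le\theta_+/\theta+2/\theta$. With $g(\theta)=\int_0^\theta z^{-1}(z-2)_+dz$, it follows that
\[
\|d\|_2^2\le c_v\frac d{dt}\int\rho g(\theta)+2\D_0+\|\theta_+\|_6\,\|q(\rho)\|_{L^3(\theta>2)}\,\|d\|_2 .
\]
Now $q^3\le C(1+G)$, so the norm of $q$ on the hot set is bounded. The last term is therefore at most $\frac12\|d\|_2^2+C\D_0$. Since $0\le g\le\theta-1-\ln\theta$, integration in time finishes the proof. $\Box$

\section{Bounds of the density away from the origin}

Set $\pi=p-\rho^\gamma$. By \eqref{hp},
\be\label{pi}
\pi\ge-C,\qquad|\pi|\le C(1+\theta_+)(1+\rho^{\gamma/3}).
\ee
In view of a later rescaling we consider, for $0<\ep\le1$, the system
\be\label{mech}
\dot\rho=-\rho d,\qquad\ep\rho\dot u=(d-p)_r,\qquad p=\rho^\gamma+\pi .
\ee

\begin{lemma}[Local representation]\label{rep}
Let $J'\subset J$ be intervals. Suppose that a particle path of a smooth solution of \eqref{mech}, with $\rho>0$, stays in $J$ for $t_1\le t\le t_2$. Put
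\[
L=2\ep\sup_{[t_1,t_2]}\int_J\rho|u|dr+\int_{t_1}^{t_2}\Big(\avg_{J'}(|p|+\ep\rho u^2+|d|)+(n-1)\ep\int_J\frac{\rho u^2}rdr+\sup_J\pi_-\Big)dt,
\]
where $\avg$ is the mean with respect to $dr$. Then, along the path,
\[
\rho(t_2)^\gamma\le\frac{e^{2\gamma L}}{t_2-t_1},\qquad-L-\int_{t_1}^{t_2}p\,dt\le\ln\frac{\rho(t_2)}{\rho(t_1)}\le L .
\]
\end{lemma}
\emph{Proof.} Let $\xi(r,t)=\ep\avg_{r'\in J'}\int_r^{r'}\rho u\,dz$. Integrate
\[
\ep\big[(\rho u)_t+(\rho u^2)_r+(n-1)\rho u^2/r\big]=(d-p)_r
\]
from $r$ to $r'$ and average in $r'$. Since $u\xi_r=-\ep\rho u^2$ and $d=-\dot\rho/\rho$, we find
\[
\frac{\dot\rho}\rho-\dot\xi+p=f:=\avg_{J'}(p+\ep\rho u^2-d)+(n-1)\ep\avg_{r'\in J'}\int_r^{r'}\frac{\rho u^2}zdz .
\]
This gives the lower bound. Along the path let $B(t)=\xi(t)-\xi(t_1)+\int_{t_1}^t(f+\pi_-)$. Then $|B|\le L$, and $\zeta=\rho e^{-B}$ satisfies $\zeta'/\zeta\le-\rho^\gamma$. Hence $\zeta$ decreases and $(\zeta^{-\gamma})'\ge e^{-\gamma L}$. The two upper bounds follow. $\Box$

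\begin{lemma}\label{away}
For $0<\eta\le1/2$ we have $\rho(r,t)\le C(\eta)$ whenever $r\ge\eta$ and $t\ge\eta$.
\end{lemma}
\emph{Proof.} By \eqref{vec}, $|u|\le C(\eta)\D^{1/2}$ for $r\ge\eta/2$. So there is $h=h(\eta)\le\eta$ such that the path through $(r,t)$ moves by less than $\eta/2$ during $[t-h,t]$. It stays in an interval $J\subset[a,b]\cap[\eta/2,\infty)$ of unit length. Take $J'=J$. Since $|p|\le C(1+G+\theta_+^{3/2})$, Lemma \ref{basic} gives $L\le C(\eta)$, and Lemma \ref{rep} applies. $\Box$

\medskip
In the mass coordinate $x=\int_{B_r}\rho$, with $v=1/\rho$, we have $r_t=u$, $r^{n-1}r_x=v$ and
\be\label{lagr}
\begin{gathered}
v_t=(r^{n-1}u)_x,\qquad u_t=r^{n-1}(v_t/v-p)_x,\\
c_v\theta_t+\theta qv_t=\big(r^{2n-2}K(\theta)_x/v\big)_x+v\Psi .
\end{gathered}
\ee

\begin{lemma}\label{lag}
The approximate solutions are global. For a compact interval $I\subset(0,\infty)$ and $T>0$, the following bounds hold on $I\times[0,T]$, uniformly for small $a$:
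\begin{gather*}
r^{\pm1},v^{\pm1}\in L^\infty,\qquad v,u\in L^\infty_tH^1_x,\\
v_t,\ u_t,\ u_{xx},\ \sqrt\kappa\,\theta_x\in L^2,\qquad\theta\in L^{\alpha+2}.
\end{gather*}
\end{lemma}
\emph{Proof.} We shrink $I$ slightly at each step. H\"older's inequality and \eqref{hot} give $x\le Cr^{n(1-1/\gamma)}$ for $r\le1$, and $r^n\le C(1+x)$. So the paths with $x\in I$ stay in a fixed compact interval of radii. Lemma \ref{rep} bounds $\rho$ from above. It then bounds $\rho$ from below, because $\theta$ is bounded in $L^2_tL^\infty_x$.

Lemma \ref{basic} now bounds $u_x$, $\theta_x$ and $\theta^{\alpha/2-1}\theta_x$ in $L^2$, and $u^2+\theta$ in $L^\infty_tL^1_x$. Hence
\[
\|\theta\|_{L^\infty_x}^{\alpha+1}\le C+C\int_I\theta\,dx\int_I\theta^{\alpha-2}\theta_x^2\,dx
\]
is integrable in time, and $\theta$ is bounded in $L^{\alpha+2}$.

The function $z=(\ln v)_x-r^{1-n}u$ satisfies
\[
z_t=p_x+(n-1)r^{-n}u^2,\qquad|p_x|\le C(1+\theta)|v_x|+C|\theta_x| .
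\]
Gronwall's inequality bounds $v_x$ in $L^\infty_tL^2_x$, and then $p_x$ in $L^2$. Let $\chi(x)$ be a cutoff. Testing the second equation of \eqref{lagr} with $-\chi^2u_{xx}$ gives the bounds on $u$. Testing the third with $\chi^2\theta$ gives the bound on $\sqrt\kappa\,\theta_x$; here the cutoff term is controlled by $\iint\kappa\theta^2$.

For fixed $a$ the same estimates hold on the whole mass interval, without cutoffs. Then $v_t,\Psi\in L^2_tL^\infty_x$, so the maximum principle bounds $\theta^{\pm1}$. Testing with $K(\theta)_t$ bounds $\theta$ in $L^\infty_tH^1_x$. With these bounds the solution continues and stays smooth, by the usual parabolic bootstrap \cite[Ch. 2]{AKM}. $\Box$

\section{Bound of the density up to the origin}

Let $0<\ell\le1$, $0<\tau\le\ell^{2/3}$ and $t'\ge\tau$. The functions
\be\label{scale}
(\tilde\rho,\tilde u,\tilde\pi)(r,t)=\big(\tau^{1/\gamma}\rho,\ \tau u/\ell,\ \tau\pi\big)(\ell r,t'+\tau t)
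\ee
solve \eqref{mech} on $Q=[a/\ell,1]\times[-1,0]$, with Reynolds number $\ep=\ell^2\tau^{-1-1/\gamma}$. Their energy and dissipation are
\[
S=\frac\tau{\ell^n}\sup_{[t'-\tau,t']}\int_{B_\ell}(\rho u^2+\rho^\gamma),\qquad\delta=\frac\tau{\ell^n}\int_{t'-\tau}^{t'}\int_{B_\ell}d^2 .
\]

The estimate on the hot set makes $\tilde\pi$ small. Indeed, Lemma \ref{basic} with $m=2$ bounds $\theta_+$ in $L^4(0,\infty;L^{12})$. After the change of variables its norm on $Q$ is at most $C\tau^{-1/4}\ell^{-n/12}$. By \eqref{pi}, $|\tilde\pi|\le C\tau^{2/3}(1+\theta_+)(1+\tilde\rho^{\gamma/3})$. Since $\tau^{5/12}\ell^{-1/4}\le\ell^{1/36}$, H\"older's inequality gives
\be\label{small}
\tilde\pi\ge-C\tau,\qquad\|\tilde\pi\|_{L^2(Q)}\le C\ell^{1/36}(1+S^{1/3}).
\ee

In the next two lemmas we drop the tildes. We consider any smooth solution of \eqref{mech} on $Q=[a,1]\times[-1,0]$ with $\rho>0$, $u(a,t)=0$ and $\pi\ge-1$. Integrals are taken over $B_1$, and
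\[
e=\ep\rho u^2+\rho^\gamma,\qquad S=\sup_{[-1,0]}\int e,\qquad\delta=\int_{-1}^0\int d^2 .
\]
We fix $0<\om\le1/8$, and $C$ is independent of $\om$. Both lemmas are trivial if $a\ge\om$, so we assume $a<\om$.

For Lipschitz functions $w(r)$ and $\varphi(r)$ with $w(a)=w(1)=\varphi(1)=0$, testing \eqref{mech} with $w$ and with $\varphi u$ gives
\begin{gather}
\ep\frac d{dt}\int\rho uw=\int\big(\ep\rho u^2w_r+(\rho^\gamma+\pi-d)\dv w\big),\label{vir}\\
\frac d{dt}\int\varphi E+\int(\varphi d^2+\varphi_rud)=\int\varphi_r(E+\rho^\gamma)u+\int\pi(\varphi d+\varphi_ru).\label{en}
\end{gather}
Here $\dv w=r^{1-n}(r^{n-1}w)_r$, and $E=\frac\ep2\rho u^2+\frac1{\gamma-1}\rho^\gamma$ is comparable to $e$. Below, $\chi$ is a cutoff with $\chi=1$ for $r\le1/2$ and $\chi(1)=0$.

\begin{lemma}\label{first}
If $\delta\le1$ and $\|\pi\|_{L^2(Q)}\le1+S$, then
\[
\sup_{[-1/2,0]}\int_{B_\om}e\le\big(C\om^n+C(\om)\sqrt\delta\big)(1+S).
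\]
\end{lemma}
\emph{Proof.} In \eqref{vir} take $r^{n-1}w=(\min\{r,2\om\}^n-a^n)\chi$. For $r<2\om$ we have $w_r\ge1$ and $\dv w=n$. For $r>2\om$ we have $|w_r|\le C$ and $|\dv w|\le C\om^n$. Moreover $\int\rho\le C(1+S)$, and \eqref{vec} gives $|wu|\le\|d\|_2$ everywhere and $|u|\le C(\om)\|d\|_2$ for $r\ge\om$.

Multiply \eqref{vir} by a fixed nonnegative bump function of time, supported in $(-1,-1/2)$, and integrate. Using $\pi\ge-1$ on $B_{2\om}$, we find $t_1\in(-1,-1/2)$ with
\[
\int_{B_{2\om}}e(t_1)\le\big(C\om^n+C(\om)\sqrt\delta\big)(1+S).
\]
Now integrate \eqref{en} from $t_1$, with $\varphi=1$ for $r\le\om$ and $\varphi=0$ for $r\ge2\om$. The terms containing $\varphi_r$ or $\pi$ contribute at most $C(\om)\sqrt\delta\,(1+S)$. $\Box$

\begin{lemma}\label{decay}
There is $\ep_0(\om)\in(0,1]$ such that, if $S+\delta\le1$ and $\ep+\|\pi\|_{L^2(Q)}\le\ep_0(\om)$, then
\[
\sup_{[-1/2,0]}\int_{B_\om}e+\int_{-1/2}^0\int_{B_\om}d^2\le C\om^{n-1/2}.
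\]
\end{lemma}
\emph{Proof.} There are four steps.

\emph{Step 1. Energy does not concentrate at the origin.} In \eqref{vir} take $r^{n-1}w=(r^{n-1/2}-a^{n-1/2})\chi$. Then $0\le w\le1$. For $r\le1/2$ we have $w_r\ge\frac12r^{-1/2}$ and $\dv w=(n-\frac12)r^{-1/2}$. Since $r^{-1/2}\in L^2(B_1)$, we get $\int_{-1}^0\int_{B_{1/2}}e\,r^{-1/2}\le C$. Thus
\be\label{mor}
\int_{-1}^0\int_{B_\eta}e\le C\eta^{1/2}\qquad(0<\eta\le1/2).
\ee

\emph{Step 2. The dense set has small mass.} Let $t\in[-3/4,0]$ and $r\le1/2$, and follow the path through $(r,t)$ backward in time. By \eqref{vec} it stays in $[a,1]$ for a time $h_0\in(0,1/4]$ depending only on $n$. We use Lemma \ref{rep} with $J'=[1/2,1]$ in two ways.

If $r\ge\eta$, the path stays in $[\eta/2,1]$ for a time $h(\eta)>0$, and $L\le C(\eta)$. Therefore
\be\label{crude}
\rho\le C(\eta)\qquad\text{on }\{\eta\le r\le1/2\}\times[-3/4,0].
\ee

Suppose instead that the mass inside the path is at least $x_0\in(0,1)$. This mass is conserved and $\int\rho^\gamma\le1$, so by H\"older's inequality the path stays above $\eta_0=x_0^{\gamma/(n\gamma-n)}$. With $J=[\min\{\eta_0,1/2\},1]\cap[a,1]$ we have
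\[
\ep\int_J\rho|u|dr\le C(x_0)\sqrt\ep,\qquad\ep\int_{-1}^0\int_J\frac{\rho u^2}rdr\,dt\le C(x_0)\ep .
\]
Hence $L\le C+C(x_0)\sqrt\ep$ on the time interval of length $h_0$. So there is $\rho_1$, \emph{independent of $x_0$ and $\om$}, such that $\rho(r,t)\le\rho_1$ once $\ep$ is small in terms of $x_0$. In other words,
\be\label{dense}
\int_{B_{1/2}\cap\{\rho>\rho_1\}}\rho\le x_0\qquad\text{for }-3/4\le t\le0 .
\ee

Put $m=n-\frac12$ and $\psi=\max\{r,\om\}^{-m}$, and note that $\int\psi\le C$. Choose $\eta\le\om$ with $\om^{-m}\eta^{1/2}\le1$. Then choose $x_0$ small in terms of $\om$ and $\eta$, and finally $\ep_0$ small. By \eqref{crude} and \eqref{dense},
\be\label{p2}
\int_{\{\eta<r<1/2\}}\psi(\rho^\gamma+\rho^{2\gamma})\le C+C(\om,\eta)x_0\le C\qquad(-3/4\le t\le0).
\ee
Also $\ep\int_{-1}^0\int_{\{\eta<r<1/2\}}\psi\rho u^2\le C(\om,\eta)\ep\le1$. Together with \eqref{mor}, these bounds give a time $t_1\in[-3/4,-1/2]$ with
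\be\label{start}
\int_{B_{1/2}}\psi e(t_1)\le C .
\ee

\emph{Step 3. A Hardy inequality.} Let $z=r^{n-1}u$ and
\[
N=\int_{B_{1/4}}\psi d^2,\qquad N_0=\int_{B_\om}\psi d^2,\qquad I=\int_\om^{1/4}r^{-m-n-1}z^2dr .
\]
We have $z_r=r^{n-1}d$ and $\om^{-m-n}z(\om)^2\le N_0/n$. Integration by parts gives
\[
(m+n)I\le N_0/n+2\sqrt{I(N-N_0)} .
\]
By Young's inequality and $m+n\le2n$, it follows that $I\le4(m+n)^{-2}N$. That is,
\be\label{hardy}
\int_{B_{1/4}}\frac{\psi_r^2}\psi u^2=m^2I\le c_n^2N,\qquad c_n=\frac{2m}{m+n}<1 .
\ee

\emph{Step 4. The weighted energy estimate.} Take $\varphi(r)=\psi(r)\chi(2r)$ in \eqref{en}, with $\chi$ extended by zero. On $B_{1/4}$ the viscous terms are at least $(1-c_n)N$ by \eqref{hardy}. On the same set, \eqref{hardy}, \eqref{p2} and \eqref{vec} give
\begin{gather*}
\int|\psi_ru|\rho^\gamma\le C\sqrt N,\qquad\int|\pi|(\psi|d|+|\psi_ru|)\le C(\om)\|\pi\|_2\sqrt N,\\
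\ep\int|\psi_r|\rho|u|^3\le C(\om)\sqrt\ep\,\|d\|_2^2 .
\end{gather*}
The region $1/4<r<1/2$ contributes at most $C(1+\|d\|_2^2+\|\pi\|_2^2)$. Hence, for $t\ge t_1$,
\[
\frac d{dt}\int\varphi E+\frac{1-c_n}2N\le C(1+\|d\|_2^2)+C(\om)\big(\|\pi\|_2^2+\sqrt\ep\,\|d\|_2^2\big).
\]
Decrease $\ep_0$ once more, integrate from $t_1$ and use \eqref{start}. Since $\varphi=\om^{-m}$ on $B_\om$, the lemma follows. $\Box$

\medskip
We return to the original variables. The exponent $s>0$ is that of Theorem \ref{main}.

\begin{proposition}\label{crit}
There are $\delta_0>0$ and $\bar\tau\in(0,1/2]$ with the following property. For every $\tau_0\in(0,\bar\tau]$ there is $\tau_*\in(0,\tau_0]$ such that, if $t_0\ge2\tau_0$ and
\be\label{cond}
\int_{t_0-2\tau}^{t_0}\D\,dt\le\delta_0\tau^s\qquad\text{for all }\tau\in[\tau_*,\tau_0],
\ee
then $\rho(\cdot,t_0)\le C(\tau_0)$ on $[a,b]$. None of these constants depends on $a$.
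\end{proposition}
\emph{Proof.} Fix $\om_2\le1/8$ so small that the bound of Lemma \ref{decay} is at most $\om_2^{n-2/3}$. Let $\ep_1=\ep_0(\om_2)/2$ and
\[
\tau(\ell)=(\ell^2/\ep_1)^{\gamma/(\gamma+1)} .
\]
The scale $(\ell,\tau(\ell))$ has Reynolds number $\ep_1$, and $\ell^n=\ep_1^{n/2}\tau(\ell)^{s+1}$. The exponent $\beta=2\gamma/(\gamma+1)$ of $\ell$ in $\tau(\ell)$ exceeds $1$. We can therefore choose $\bar\tau$ so that $\tau(\ell)\le\bar\tau$ implies $\ell\le1$ and $\tau(\ell)\le\ell^{2/3}$. We also require that \eqref{small} gives, at these and all smaller scales,
\[
\tilde\pi\ge-1,\qquad\|\tilde\pi\|_{L^2(Q)}\le\tfrac12\ep_1(1+S^{1/3}).
\]

\emph{Step 1. Reaching a scale with small energy.} Define $\ell_0$ by $\tau(\ell_0)=\tau_0$. Let $\ell_k=\om_1^k\ell_0$ and $\tau_k=\tau(\ell_k)$, with $\om_1\le1/8$ to be chosen. Let $S_k$ be the energy at the scale $(\ell_k,\tau_k)$, for a given end time $t'$. As long as the dissipation at this scale is at most $\delta_1\le\frac12$, Lemma \ref{first} gives
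\[
S_{k+1}\le\om_1^{\beta-n}\big(C\om_1^n+C(\om_1)\sqrt{\delta_1}\big)(1+S_k).
\]
Choose first $\om_1$ and then $\delta_1$ so that the right side is at most $(1+S_k)/4$. Put $\delta_0=\ep_1^{n/2}\delta_1$.

Lemma \ref{basic} gives $S_0\le C(\tau_0)$, so $S_i\le1/2$ for an index $i=i(\tau_0)$. Set $\tau_*=\tau_i$. For $t'\in[t_0-\tau_*,t_0]$, condition \eqref{cond} supplies the required bound on the dissipation for all $k\le i$. Thus $S+\delta\le1$ at the scale $(\ell_i,\tau_i)$ for every such $t'$.

\emph{Step 2. Decay below this scale.} By Lemma \ref{decay}, the inequality $S+\delta\le1$ passes from a scale $(\ell,\tau)$ to the scale $(\om_2\ell,\om_2^{2/3}\tau)$. This change preserves $\tau\le\ell^{2/3}$ and decreases $\ep$, so the lemma can be iterated indefinitely.

Use the variables \eqref{scale} for $(\ell_i,\tau_i,t_0)$, drop the tildes, and put $r_k=\om_2^k$. For all $k\geq0$ and $t\in[-1,0]$ we have shown
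\[
\int_{B_{r_k}}e(t)+\int_{t-r_k^{2/3}}^t\int_{B_{r_k}}d^2\le r_k^{n-2/3}.
\]
By H\"older's inequality, and by covering $[-1,0]$ with short intervals,
\[
\int_{B_{r_k}}\rho\le r_k^{n-2/(3\gamma)},\qquad\int_{-1}^0\int_{B_{r_k}}d^2\le2r_k^{n-4/3}.
\]

\emph{Step 3. The pointwise bound.} Sum over the shells $r_{k+1}<r<r_k$ and use \eqref{vec}. This gives
\[
\ep\int_a^1\rho|u|dr\le C\sum_kr_k^{1/3},\qquad\int_{-1}^0\int_a^1\frac{\rho u^2}rdr\,dt\le C\sum_kr_k^{\frac23(1-1/\gamma)} .
\]
Both series converge. A path through $(r,0)$ with $r\le1/2$ stays in $J=[a,1]$ for the time $h_0$. So Lemma \ref{rep}, with $J'=[1/2,1]$, gives $\rho(r,0)\le C$.

In the original variables this says that $\rho(r,t_0)\le C\tau_i^{-1/\gamma}$ for $r\le\ell_i/2$. Lemma \ref{away} covers $r\ge\ell_i/2$. $\Box$

\section{Bounds for the temperature and estimates on derivatives}

In this section $\rho\le M$, where $M\geq1$, and constants may depend on $M$. Note that $q\le C\rho$. Put
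\[
F=d-p+P(1),\qquad W=K(\theta),\qquad V(\theta)=\int_1^\theta K(z)dz .
\]
Then $V$ is comparable to $(\theta-1)^2(1+\theta^\alpha)$. The equations give
\be\label{FW}
F_r=\rho\dot u,\qquad\dot F=\dv\dot\bu-|\nabla\bu|^2-\dot p,\qquad c_v\rho\dot\theta=\Delta W+\Psi-\theta qd ,
\ee
and $\dot u=W_r=0$ at $r=a,b$. Define
\[
Y=1+\|F\|_2^2+2c_v\int\rho V,\quad Z=1+\int(\rho\dot u^2+W_r^2),\quad H^2=\int\big((\dv\dot\bu)^2+\rho\kappa\dot\theta^2\big).
\]

\begin{lemma}\label{high}
There is $h_1(M)\in(0,1/2]$ with the following property. Suppose that $0<h\le h_1$, that $\rho\le M$ on $[T-h,T]$, and that $\int_{T-h}^T\D\le Mh/4$. Then, with constants depending on $M$ and $h$,
\be\label{YZ}
\sup_{[T-h/2,T]}(Y+Z)+\int_{T-h/2}^T\big(H^2+\|\nabla\bu\|_\infty^4+\|\Delta W\|_2^2+\|F_t\|_2^2\big)\le C .
\ee
Moreover there is $r_*(M,h)>0$ such that, for $0<r_0\le r_*$,
\be\label{bar}
\|W(T)\|_\infty\le Cr_0^{1/2}+\sup_{[T-h/2,T]}\|W\|_{L^\infty(r\ge r_0)} .
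\ee
In particular $\|W(T)\|_\infty\le C$.
\end{lemma}
\emph{Proof. Step 1. Bounds at a fixed time.} Suppose that $Y\le\Lambda$, and let $C_\Lambda$ denote constants depending also on $\Lambda$. On the set $\{\rho\ge1/2,\ \theta\le2\}$ we have $W^2\le CU$, and the complement of this set has bounded measure by \eqref{hot}. So \eqref{poi} gives $\|W\|_{H^1}\le CZ^{1/2}$. Likewise $\|\dot u\|_6\le C(Z^{1/2}+H)$.

Since $\alpha\ge4$, the functions $\rho(\theta-1)$ and $p-P(1)$ are bounded by $C_\Lambda$ in $L^2\cap L^6$. Hence \eqref{vec}, \eqref{sob} and \eqref{FW} give
\be\label{b1}
\begin{gathered}
\|F\|_2+\|\nabla\bu\|_2\le C_\Lambda,\qquad\|F\|_{H^1}+\|\nabla\bu\|_6\le C_\Lambda Z^{1/2},\\
\|\nabla\bu\|_3+\|\theta qd\|_2\le C_\Lambda Z^{1/4},\qquad\|\dot p\|_2\le C\|\sqrt\rho\,\dot\theta\|_2+C_\Lambda Z^{1/4},\\
\|F\|_4^2+\|\nabla\bu\|_4^2+\int|\Psi W|\le C_\Lambda Z^{3/4}.
\end{gathered}
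\ee
The last integral was estimated by $\|\nabla\bu\|_{12/5}^2\|W\|_6$. It follows that
\be\label{b2}
\begin{gathered}
\|\Delta W\|_2+\|W_r\|_6+\|F_r\|_6\le C_\Lambda(H+Z^{3/4}),\\
\|\nabla\bu\|_\infty^2\le C(1+\|F\|_\infty^2+\|W\|_\infty^2)\le C_\Lambda Z^{1/2}(H+Z^{3/4}).
\end{gathered}
\ee

\emph{Step 2. Differential inequalities.} Multiply the second and third equations of \eqref{FW} by $F$ and $W$. By \eqref{b1} and Young's inequality,
\be\label{l1}
Y'+Z\le CY^{1/2}H+C_\Lambda .
\ee
The material derivative of $\rho\dot u=F_r$ is $\rho\ddot u=(\dot F)_r+(n-1)\rho\dot u\,u/r$. Multiplying it by $\dot u$ gives
\be\label{l2}
\frac d{dt}\int\rho\dot u^2+\|\dv\dot\bu\|_2^2\le C\int\rho\kappa\dot\theta^2+C_\Lambda\big(Z^{3/2}+Z\|\nabla\bu\|_\infty\big).
\ee
Put $X=\frac12\|W_r\|_2^2-\int\Psi W$. Multiplying the temperature equation by $\dot W$ gives
\[
X'+c_v\int\rho\kappa\dot\theta^2=\int\Big(\frac d2-u_r\Big)W_r^2-\int W(\dot\Psi+\Psi d)-\int\theta qd\,\kappa\dot\theta .
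\]
Here $|\dot\Psi|\le C|\nabla\bu|(|\nabla\dot\bu|+|\nabla\bu|^2)$ and $\kappa\theta^2\le C(1+V)$. Therefore
\be\label{l3}
X'+\frac{c_v}2\int\rho\kappa\dot\theta^2\le C_\Lambda\big(Z^{3/4}H+Z^{3/2}+Z\|\nabla\bu\|_\infty+\|\nabla\bu\|_\infty^2\big).
\ee
Let $\mathcal L=\int\rho\dot u^2+NX+C_\Lambda$, with $N$ large and independent of $\Lambda$, and with the additive constant large. By \eqref{b1}, \eqref{b2}, \eqref{l2}, \eqref{l3} and Young's inequality,
\be\label{l4}
Z/2\le\mathcal L\le CZ+C_\Lambda,\qquad\mathcal L'+H^2/2\le C_\Lambda Z^{5/3}.
\ee

\emph{Step 3. Proof of \eqref{YZ}.} Let $t_1$ maximize $\int_{T-h}^t\D-M(t-T+h)$ over $t\in[T-h,T]$. Then $t_1\le T-3h/4$, and $\int_{t_1}^t\D\le M(t-t_1)$ for $t_1\le t\le T$. We shift time so that $t_1=0$.

By \eqref{hot} with $m=\alpha/2$,
\[
Y\le C(1+\D)^{1+2/\alpha}\le C(1+\D)^{3/2}.
\]
Thus $Y(0)\le C$, and $\int_0^tY\le C\Lambda^{1/3}t$ as long as $Y\le\Lambda$.

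Let $\Phi=tY+\sigma t^2\mathcal L$, where $\sigma>0$ is small and independent of $\Lambda$. As long as $Y\le\Lambda$ and $\Phi\le\Lambda t$, we have $tZ\le C_\Lambda$. Then \eqref{l1} and \eqref{l4} give, for $t\le1$,
\[
\Phi'+\frac\sigma4t^2H^2\le CY+C_\Lambda t+C_\Lambda t^2Z^{5/3}\le CY+C_\Lambda t^{1/3}.
\]
Integrating, we get
\[
\Phi(t)+\frac\sigma4\int_0^tt'^2H^2dt'\le(C\Lambda^{1/3}+C_\Lambda t^{1/3})\,t .
\]
Choose $\Lambda$ large and then $h_1$ small, so that the right side is at most $\Lambda t/2$ for $t\le h_1$. Since $tY\le\Phi$, both assumptions improve, and by continuity they hold up to the final time. With \eqref{b1}, \eqref{b2} and \eqref{FW} we obtain \eqref{YZ}.

\emph{Step 4. Proof of \eqref{bar}.} We may assume $a<r_0$. On $[T-h/2,T]$ and for $r\le1$, \eqref{sob} gives $|F|+|W|\le Cr^{-1/2}$. Hence
\[
\theta+|\nabla\bu|\le Cr^{-1/2},\qquad|u|\le Cr^{1/2},\qquad|\Psi-\theta qd|\le C/r .
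\]
Choose $t_2\in[T-h/2,T-h/4]$ with $H(t_2)\le C$. By \eqref{b2}, $|W(r,t_2)-W(r_0,t_2)|\le Cr_0^{1/2}$ for $r\le r_0$.

Consider $\pm W+Br$ on $[a,r_0]\times[t_2,T]$, with a constant $B>0$. Its $r$-derivative at $r=a$ is positive, so it has no maximum there. At a maximum with $a<r<r_0$ and $t>t_2$ we would have $\pm W_r=-B$ and
\[
0\le\pm\frac{c_v\rho}\kappa W_t\le-\frac{(n-1)B}r+\frac Cr+CBr^{1/2}.
\]
This is impossible if $B$ is large and $r_*$ is small. So the maximum is attained at $t=t_2$ or at $r=r_0$, which proves \eqref{bar}. The last assertion follows by taking $r_0=r_*$ and using \eqref{sob}. $\Box$

\begin{lemma}\label{conv}
For each $\eta>0$ there is $\delta(\eta)>0$ with the following property. If $T\geq3$, $a\le\delta(\eta)$ and $\int_{T-3}^T\D\le\delta(\eta)$, then $\rho\le C$ on $[T-2,T]$, the bound \eqref{YZ} holds on $[T-1,T]$, and
\[
\|\nabla\bu(T)\|_2+\|\theta(T)-1\|_\infty\le\eta .
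\]
The constants $C$ do not depend on $\eta$.
\end{lemma}
\emph{Proof.} Write $\delta=\delta(\eta)$. For small $\delta$, Proposition \ref{crit} with $\tau_0=\bar\tau$ gives $\rho\le M$ on $[T-2,T]$, with $M$ fixed. Lemma \ref{high}, with $h=h_1(M)$, then applies at every end time in $[T-1,T]$. So \eqref{YZ} holds on $[T-1,T]$, and $W$ is bounded there.

On this interval we have $\|d\|_2^2+\|W_r\|_2^2\le C\D$ and $|\int\Psi W|\le C\|d\|_2^2$. By \eqref{l3} and $\dot d=\dv\dot\bu-|\nabla\bu|^2$, the derivatives of $X$ and of $\|d\|_2^2$ are at most $C(1+H)$. Every subinterval of length $\sqrt\delta$ contains a time at which $\D\le\sqrt\delta$. Hence
\[
\|d\|_2^2+\|W_r\|_2^2\le C\delta^{1/4}\qquad\text{on }[T-1/2,T].
\]
On the interval $(r_0,1/a)$ we have
\[
\|W\|_{L^\infty(r\ge r_0)}^2\le C(r_0)\big(\|W\|_2\|W_r\|_2+a\|W\|_2^2\big).
\]
Insert this in \eqref{bar}, and choose first $r_0$ and then $\delta$ small. Since $|\theta-1|\le C|W|$, the lemma follows. $\Box$

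\section{Proof of Theorem \ref{main}}

\emph{Step 1. The weak solution.} Let $a_j\to0$. For $r<a_j$ extend $\rho_j$ and $u_j$ by zero, and $\theta_j$ by its boundary value. We pass to subsequences without mention. By Lemma \ref{basic}, $\bu_j$ and $\theta_j$ converge weakly in $L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$ to limits $\bu$ and $\theta$.

Consider the mass coordinate, on compact subsets of $\{x>0,\ t\ge0\}$. By Lemma \ref{lag} and the Aubin--Lions lemma, $r_j,v_j,u_j$ converge uniformly, $\partial_xu_j$ converges in $L^2$, and $\theta_j$ converges in $L^2_tC_x$. Moreover, $K(\theta_j)$ and $K(\theta_j)_x$ are bounded in $L^m$ for some $m>1$. So the limit solves \eqref{lagr} for $x>0$.

Put $\underline r(t)=\inf_{x>0}r(x,t)$, which is bounded and upper semicontinuous. Let $\rho=1/v$ for $r>\underline r(t)$, and $\rho=0$ otherwise. The change of variables is locally bi-Lipschitz, so the temperature equation holds in the fluid region. For each $t$, $\rho_j\to\rho$ locally uniformly in $\{r>\underline r(t)\}$, while the mass of $\rho_j$ in $\{r\le\underline r(t)\}$ tends to zero. Hence $\rho_j(t)\to\rho(t)$ in $L^1_{\rm loc}$.

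Fix $\eta>0$. By Lemma \ref{away}, $p_e(\rho_j)$ and $q(\rho_j)$ converge in $L^2_{\rm loc}$ on $\{r,t\ge\eta\}$, so $p_j\rightharpoonup p$ there. On a compact set of radii, the times $t<\eta$ contribute only $O(\eta^{1/2})$ to $\iint|p_j|$. By \eqref{vec}, the particles with $x\le x_0$ and $r\ge\eta$ contribute at most $C(\eta)x_0$ to $\iint\rho_ju_j^2$. Thus $\rho_ju_j$ and $\rho_ju_j^2$ converge locally in $L^1$ on $\{r>0\}$. So the mass and momentum equations hold for test functions supported in $\{r>0\}$.

The mass equation also holds across the origin, because $\rho_j\bu_j$ is bounded in $L^\infty_tL_{\rm loc}^{2\gamma/(\gamma+1)}$. In the momentum equation we may average the test field over the orthogonal group, after which it is $O(r)$ at the origin. Cutting it off at $r\sim\eta$ then causes an error of at most
\[
C\int_0^T\int_{B_{2\eta}}\big(\rho|u|+\rho u^2+p+|\nabla\bu|\big)+o(1).
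\]
This tends to zero with $\eta$, since the integrand is locally integrable. We have obtained a weak solution.

\emph{Step 2. Proof of {\rm(i)}.} The measures $\D_j\,dt$ converge weakly on compact sets to a measure $\mathfrak m$ on $[0,\infty)$ of mass at most $C$. For compact intervals $I$ we have $\limsup_j\int_I\D_j\le\mathfrak m(I)$, and $\mathfrak m([k-3,k+1])\to0$ as $k\to\infty$. So for each $\eta>0$ and each sufficiently large integer $k$, Lemma \ref{conv} applies to all $T\in[k,k+1]$ once $j$ is large. Taking $\eta=1/2$ defines $T_*$.

For $t>T_*$ let $W$ be the weak limit of $K(\theta_j)$. It equals $K(\theta)$ in the fluid region. In the vacuum ball we redefine $\theta$ as $K^{-1}(W)$, which does not affect Step 1. The bounds in (i) now follow from Lemma \ref{conv}, \eqref{YZ}, \eqref{b1}, \eqref{vec} and \eqref{poi} by lower semicontinuity.

It remains to verify the temperature equation for $t>T_*$. The products $\rho_j\theta_j$ and $q(\rho_j)\theta_j$ converge strongly: in the fluid region both factors converge, and elsewhere $\rho_j\to0$ while $\theta_j$ is bounded. By \eqref{YZ}, $F_j$ converges in $L^2_{\rm loc}$ away from the origin. Since $d_j=F_j+p_j-P(1)$ for $r>a_j$, and $d_j$ is bounded in $L^\infty_tL^6$, it follows that $d_j\to d$ in $L^2_{\rm loc}$. By the argument for \eqref{vec}, applied on balls, $\bu_j\to\bu$ in $L^2_{\rm loc}H^1_{\rm loc}$. Thus $\Psi_j\to\Psi$ in $L^1_{\rm loc}$. Because of the boundary conditions, the extended functions satisfy the temperature equation across $r=a_j$, and we can pass to the limit in each term.

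\emph{Step 3. Proof of {\rm(ii)}.} Letting $\eta\to0$ in Step 2 gives $\|\nabla\bu\|_2+\|\theta-1\|_\infty\to0$. By interpolation with (i),
\[
\|\bu\|_\infty+\|d\|_4+\|\theta-1\|_4\to0 .
\]
The function $F(t)$ is radial and bounded in $H^1(\R^n)$, and $F_t$ is bounded in $L^2((t,t+1)\times\R^n)$. Radial $H^1$ functions embed compactly in $L^4(\R^n)$ \cite{St}. Hence the translates $F(t+\cdot)$ are precompact in $C([0,1];L^4)$.

Since $\nabla F=(\rho\bu)_t+\dv(\rho\bu\otimes\bu)$ and $\bu\to0$ uniformly, each limit point is constant in space, and therefore zero. Thus $\|F(t)\|_4\to0$, and
\[
\|P(\rho)-P(1)\|_4\le\|d\|_4+\|F\|_4+C\|\theta-1\|_4\to0 .
\]
As $\rho$ is bounded, $P$ is nondecreasing and $P'(1)>0$, we have $|\rho-1|\le C|P(\rho)-P(1)|$. This proves (ii).

\emph{Step 4. Proof of {\rm(iii)}.} Suppose that, for some $\tau_0\le\min\{\bar\tau,t_0/6\}$,
\be\label{good}
\mathfrak m([t_0-6\tau,t_0+6\tau])<\delta_0\tau^s\qquad\text{for all }\tau\le\tau_0 .
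\ee
Apply this to the finitely many values $\tau=2^{-i}\tau_0\ge\tau_*/2$. For large $j$ it implies \eqref{cond} for $\D_j$ at every end time within $\tau_*$ of $t_0$. By Proposition \ref{crit}, the $\rho_j$ are uniformly bounded near $t_0$, so $t_0\notin\Sigma$.

Thus each point of $\Sigma$ is the center of arbitrarily short intervals $I$ with $(\operatorname{diam}I)^s\le C\mathfrak m(I)$. Vitali's covering lemma gives $\mathcal H^s(\Sigma)\le C\mathfrak m([0,\infty))\le C$.

Finally, almost every $t_0$ satisfies $\limsup_{h\to0}\mathfrak m([t_0-h,t_0+h])/h<\infty$. If $s<1$, this implies \eqref{good}. For $M$ large, $h$ small and $j$ large, Lemma \ref{high} then applies at all end times near $t_0$. It bounds $\theta_j$ there, and $\bu_j$ as well by \eqref{b1}, \eqref{poi} and \eqref{sob}. This finishes the proof. $\Box$

\end{document}
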